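\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\FO}{\mathrm{FO}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\bit}{\mathrm{bit}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\Ppoly}{\mathsf{P}/\mathrm{poly}}
\newcommand{\NPpoly}{\mathsf{NP}/\mathrm{poly}}
\newcommand{\ETIME}{\mathsf{E}}

\title{Structure Theorem and Succinctness Hierarchy\\
for $\FO^k$ on Unary Words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On unary words, that is, on finite linear orders, two variables express every
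first-order property, so further variables can only make sentences shorter.
Grohe and Schweikardt showed that the third variable saves at most a polynomial
amount and the fourth an exponential amount, and asked what happens beyond
four. We show that this is a question about circuit lower bounds.

We prove unconditionally that, for every $k\ge4$, the cost of translating
first-order logic into its $k$-variable fragment lies, up to polynomials,
between the nondeterministic and the deterministic circuit complexity of
$\PSPACE$. The cost is therefore superpolynomial unless the polynomial
hierarchy collapses, and polynomial if $\PSPACE\subseteq\Ppoly$. We also prove
that a polynomial translation from $k+1$ to $k$ variables yields one from any
fixed number of variables. If linear space requires nondeterministic circuits
of exponential size, then every $\FO^k$ is exponentially less succinct than
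some $\FO^K$, and the succinctness hierarchy is strict at every level $k\ge4$.
Conversely, any such exponential gap implies exponential circuit lower bounds.
\end{abstract}

\section{Introduction}\label{sec:intro}

Over a one-letter alphabet, every first-order sentence is equivalent to one
with two variables. The fragments $\FO^2\subseteq\FO^3\subseteq\cdots$ thus
differ on unary words only in the size of the sentences they need. Grohe and
Schweikardt \cite{GS05} determined this difference up to four variables
(Fact~\ref{fact:gs}). They asked whether full first-order logic has a
polynomial translation into $\FO^4$, or whether there is an exponential gap.

In this paper we answer their question under hardness assumptions, and we prove
that no gap can be established without also establishing a circuit lower bound
that is currently open. Our results apply to every $k\ge4$, with or without the
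successor relation.

The question matters because formula size and number of variables are the
logical counterparts of parallel time and hardware \cite{I99}. Unary words are
the simplest structures on which to compare the two, and the hope has been that
formula size games \cite{AI03} would suffice there. Weis and Immerman
\cite{WI09} name the trade-off between $k$ and $k+1$ variables on unary words,
for $k\ge4$, as the open problem behind their study of $\FO^2$. Our results
explain why the game arguments stop at three variables.

We write $g_{K,k}(n)$ for the size needed, in the worst case, to express an
$\FO^K$ sentence of size at most $n$ in $\FO^k$ on unary words. Here
$K=\infty$ stands for full first-order logic. Our analysis rests on the notion
of a \emph{register sentence} (Definition~\ref{def:register}), whose variables
range over bit strings and whose atoms read single bits. The structure theorem
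(Theorem~\ref{thm:structure}) says that, for $k\ge4$, the logic $\FO^k$ on words
of length about $2^m$ is as succinct as register sentences with $k$ registers of
about $m$ bits, up to polynomial factors. In particular, four variables can
evaluate any Boolean circuit on the binary expansion of the length. For
example, the set of primes below $2^m$ is defined by an $\FO^4$ sentence of size
$m^{O(1)}$.

Our first main result (Theorem~\ref{thm:sandwich}) locates $g_{\infty,k}$, up to
polynomials, between the nondeterministic and the deterministic circuit
complexity of a $\PSPACE$-complete problem. For every $k\ge4$ it gives
\[
 \PSPACE\not\subseteq\NPpoly
 \ \Longrightarrow\ g_{\infty,k}\text{ is superpolynomial}
 \ \Longrightarrow\ \PSPACE\not\subseteq\Ppoly .
\]
So the translation that Grohe and Schweikardt asked about does not exist unless
the polynomial hierarchy collapses. No algorithm for finding the translation is
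assumed: the mere existence of short equivalent sentences causes the collapse.

For exponential gaps we use the following hypothesis.
\begin{quote}
(H)\quad Some language in $\mathsf{DSPACE}(O(n))$ does not have
nondeterministic circuits of size $2^{o(n)}$.
\end{quote}
This is a linear-space version of the hypothesis on
$\ETIME=\mathsf{DTIME}(2^{O(n)})$ that is used to derandomize Arthur--Merlin
games \cite{MV05}. Our second main result (Theorem~\ref{thm:exp}) gives, for
every $k\ge4$,
\[
 \text{(H)}
 \ \Longrightarrow\ g_{K,k}\text{ is exponential for some finite }K
 \ \Longrightarrow\ \ETIME\not\subseteq\mathsf{SIZE}(2^{o(n)}).
\]
Third, we prove unconditionally that a collapse at one level propagates to all
higher finite levels (Theorem~\ref{thm:upward}). Under (H), it follows that
$g_{k+1,k}$ is not bounded by any quasi-polynomial, for any $k\ge4$
(Theorem~\ref{thm:hierarchy}).

The following summarizes what was known on unary words.

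\begin{fact}[\cite{GS05}]\label{fact:gs}\leavevmode
\begin{enumerate}[(1)]
\item $g_{3,2}$ is bounded by a polynomial.
\item $g_{4,3}$ is exponential, and $g_{\infty,3}(n)\le2^{O(n)}$.
\item An $\FO^3$ sentence that distinguishes the unary word of length $N+1$ from
a longer one has size at least $\frac12\sqrt N$.
\end{enumerate}
\end{fact}

On general structures, Berkholz and Chen \cite{BC26} recently proved exponential
gaps between positive logics and their $k$-variable fragments. They list the
case of full first-order logic with $k\ge4$ as open. Rossman \cite{R08} used
lower bounds for constant-depth circuits to show that the variable hierarchy on
ordered graphs is strict in expressive power. That approach needs input
relations to vary, and there is only one unary word of each length.

Our lower bounds use techniques from derandomization. The principle that a test
for compressibility breaks a pseudorandom generator is familiar from
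resource-bounded Kolmogorov complexity \cite{ABKMR06}. We apply it with the
designs of Nisan and Wigderson \cite{NW94} and with the reconstruction from
lines of Miltersen and Vinodchandran \cite{MV05}. Since we need particular
parameters, we give both reconstruction arguments in full.

Section~\ref{sec:background} fixes notation. Section~\ref{sec:structure} proves
the structure theorem. Section~\ref{sec:full} compares $\FO$ with $\FO^k$, and
Section~\ref{sec:hierarchy} compares the finite levels with one another.
Section~\ref{sec:sat} applies the structure theorem to satisfiability.

\section{Background and Definitions}\label{sec:background}

For $N\ge0$, let $\A_N=(\{0,\dots,N\},<)$ be the unary word of length $N+1$. A
sentence $\varphi$ \emph{defines} the set $\{N\mid\A_N\models\varphi\}$, and two
sentences are \emph{equivalent} if they define the same set. The \emph{size} of
a formula is the number of nodes of its syntax tree. $\FO^k$ consists of the
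formulas with at most $k$ variable names, and $\FO^\infty=\FO$. When we use a
formula with different free variables, we permute all of its variable names
accordingly. This does not change their number.

With three variables, successor and the two endpoints can be eliminated at
linear cost. Our results therefore also hold when these are in the signature.

\begin{defi}[succinctness gap]
For $2\le k<K\le\infty$, let $g_{K,k}(n)$ be the least $s$ such that every
$\FO^K$ sentence of size at most $n$ is equivalent to an $\FO^k$ sentence of
size at most $s$. We call $g_{K,k}$ \emph{superpolynomial} if no polynomial
bounds it. Following \cite{GS05}, we call it \emph{exponential} if it is not
bounded by $2^{o(n)}$.
\end{defi}

Logarithms have base two, and we identify $\bits^m$ with $\{0,\dots,2^m-1\}$.
For $m\ge1$, \emph{slice $m$} consists of the numbers $2^m+X$ with
$X\in\bits^m$. A sentence $\varphi$ determines a Boolean function
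$\varphi^{[m]}$ on $\bits^m$, where $\varphi^{[m]}(X)=1$ iff
$\A_{2^m+X}\models\varphi$.

For each finite $k$ we encode $\FO^k$ sentences by bit strings, with padding
allowed. There is a constant $b_k$ such that a sentence of size $n$ has a
\emph{code} of every length $s\ge b_kn$. Malformed strings count as codes of a
false sentence. By tabulating all subformulas, a code of length $s$ can be
evaluated on $\A_N$ in time $(s+N)^{O(k)}$.

A nondeterministic circuit has additional inputs for guesses, and it accepts if
some guess makes it output $1$. We use three standard facts.

\begin{fact}[see \cite{EF99}]\label{fact:ef}
All $\A_N$ with $N\ge2^n$ agree on the sentences of quantifier depth at most
$n$, and hence on those of size at most $n$.
\end{fact}

\begin{fact}[\cite{I87}, see also \cite{EF99}]\label{fact:tc}
Let $\Pi(N,\bar c)$ be a property of a number $N\ge1$ and a fixed-length tuple
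$\bar c$ of numbers at most $N$, decidable in space $O(\log N)$. There are a
number $e$ and a first-order formula $\theta(\bar x,\bar y,\bar z)$ over $<$
such that $\Pi(N,\bar c)$ holds iff the graph on $\{0,\dots,N\}^e$ defined in
$\A_N$ by $\theta(\bar x,\bar y,\bar c)$ has a path from $(0,\dots,0)$ to
$(N,\dots,N)$.
\end{fact}

\begin{fact}[\cite{GoS86,BM88}]\label{fact:am}\leavevmode
\begin{enumerate}[(1)]
\item There is a polynomial-time, constant-round, public-coin protocol whose
input is a circuit accepting a set $W$ and an integer $\tau\ge0$, with the
following property. If $|W|\ge2^\tau$, some prover is accepted with probability
at least $0.9$. If $|W|\le2^{\tau-1}$, every prover is accepted with probability
at most $0.1$.
\item Suppose a Boolean function on $v$ inputs has a constant-round public-coin
protocol with error at most $1/3$ whose verifier is a circuit of size $S\ge v$.
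Then it has a nondeterministic circuit of size $S^{O(1)}$.
\end{enumerate}
\end{fact}

We close the section with two lemmas that allow us to work on one slice at a
time. The first is the familiar doubling construction, which also underlies
Fact~\ref{fact:gs}(2).

\begin{lem}[distances]\label{lem:dist}
For every $d\ge0$ there is an $\FO^4$ formula $\delta_d(x,y)$ of size
$O(\log(d+2))$ that expresses $|x-y|=d$.
\end{lem}

\begin{proof}
The cases $d=0,1$ are immediate. For $d\ge1$ put
\begin{align*}
 \delta_{2d}(x,y)&:=x\ne y\land\exists z\,\forall u\,
   \bigl((u=x\lor u=y)\to\delta_d(z,u)\bigr),\\
 \delta_{2d+1}(x,y)&:=\exists z\,\bigl((x<z<y\lor y<z<x)\land
   \delta_1(z,y)\land\delta_{2d}(x,z)\bigr).
\end{align*}
The first formula is correct because two distinct points at distance $d$ from
$z$ lie on opposite sides of $z$. Each step adds a constant to the size.
\end{proof}

\begin{lem}[combining slices]\label{lem:glue}
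Let $4\le k\le\infty$ and $n\ge1$, and let $S\subseteq\mathbb N$ contain all or
none of the numbers $N\ge2^n$. Suppose that for each $1\le m<n$ some $\FO^k$
sentence of size at most $s$ agrees with $S$ on slice $m$. Then $S$ is defined
by an $\FO^k$ sentence of size $O(n(s+n))$.
\end{lem}

\begin{proof}
The sentence $\exists x\exists y\,\delta_d(x,y)$ says $N\ge d$. So each slice,
and each of the cases $N=0$, $N=1$ and $N\ge2^n$, is defined in size $O(n)$.
Make a case distinction over these $n+2$ possibilities.
\end{proof}

\section{Structure Theorem for $\FO^k$ on Unary Words}\label{sec:structure}

We define register sentences and show that four variables suffice to read the
binary expansion of a position. This yields the structure theorem. We then
construct short sentences from circuits and from space-bounded computations.

\begin{defi}[register sentence]\label{def:register}
A \emph{$(k,r)$-register sentence} with inputs $X_0,\dots,X_{m-1}$ is a
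first-order sentence with at most $k$ variable names, called \emph{registers},
that range over $\bits^r$. Its atoms are the truth constants, the inputs $X_j$,
and the statements ``bit $j$ of $x$ is $1$'', where $x$ is a register and
$0\le j<r$. It computes a function $\bits^m\to\bits$.
\end{defi}

There is no equality atom. Hence a $(k,r)$-register sentence computes the same
function when it is read as a $(k',r')$-register sentence with $k'\ge k$ and
$r'\ge r$.

\begin{lem}[reading a bit]\label{lem:bit}
For $r\ge1$ and $0\le j\le r$ there is an $\FO^4$ formula $\bit_j(x)$ of size
$O(r^2)$ that holds of a position $x<2^{r+1}$ iff bit $j$ of $x$ is $1$.
\end{lem}

\begin{proof}
Let $S_i(x,y,z)$ be $y\le z\le x\land\delta_{2^i}(y,z)$. Put
$B_j(x,y):=\exists z\,S_j(x,y,z)$, and for $j<i\le r$ put
\[
 B_i(x,y):=\exists z\,\Bigl(\bigl(S_i(x,y,z)\lor
   (z=y\land\lnot\exists z\,S_i(x,y,z))\bigr)\land B_{i-1}(x,z)\Bigr).
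\]
This formula subtracts $2^i$ from the distance $x-y$ if possible, and otherwise
leaves the distance unchanged. By induction on $i$, whenever
$0\le x-y<2^{i+1}$, it holds iff bit $j$ of $x-y$ is $1$. Each step adds $O(r)$
to the size. Let $\bit_j(x)$ say that $B_r(x,y)$ holds for the least position
$y$.
\end{proof}

\begin{thm}[structure of $\FO^k$]\label{thm:structure}
Let $k\ge4$ and $m\ge1$. The following hold, with constants independent of $k$.
\begin{enumerate}[(i)]
\item If $\varphi\in\FO^k$ has size $n$, then $\varphi^{[m]}$ is computed by a
$(k,m+1)$-register sentence of size $O(nm)$.
\item If $f:\bits^m\to\bits$ is computed by a $(k,r)$-register sentence of size
$n$, where $r\ge m$, then there is $\varphi\in\FO^k$ of size $O(nr^2)$ such that
for all $X\in\bits^m$,
\[
 \A_{2^r+X}\models\varphi\iff f(X)=1 .
\]
\end{enumerate}
\end{thm}

\begin{proof}
For (i), represent positions by their $(m+1)$-bit expansions. Each of the
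conditions $x<y$, $x=y$ and $x\le2^m+X$ is a Boolean formula of size $O(m)$ in
the bits involved. Substitute the first two for the atoms of $\varphi$, and
relativize each quantifier to the third.

For (ii), let a position of $\A_{2^r+X}$ stand for its lowest $r$ bits. Every
string in $\bits^r$ is represented, and every position is below $2^{r+1}$.
Replace ``bit $j$ of $x$ is $1$'' by $\bit_j(x)$, and replace $X_j$ by a
sentence saying that the greatest position satisfies $\bit_j$. Each replacement
has at most one free variable, so it may reuse three of the other names. An
induction on formulas shows that truth is preserved.
\end{proof}

The structure theorem relates formulas to formulas. The next lemma shows that
four variables can also imitate the sharing of subcomputations in a circuit.

\begin{lem}[expressing circuits]\label{lem:circuit}
If $f:\bits^m\to\bits$ has a circuit of size $s\ge m\ge1$, then
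$f=\varphi^{[m]}$ for some $\varphi\in\FO^4$ of size $O(s^5)$.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:structure}(ii) it suffices to find a $(2,m)$-register
sentence of size $O(s^3)$. At the cost of a constant factor, assume that the
circuit has $s$ nodes, each an input or a NAND gate. If $s\ge2^m$, the
disjunctive normal form of $f$ is small enough.

Otherwise we name the nodes by distinct $m$-bit strings. There are
quantifier-free formulas of size $O(sm)$ for $I(x)$, ``$x$ names an input node
with value $1$'', and for $E(y,x)$, ``there is a wire from node $y$ to node
$x$''. Let $V_0(x)$ be false and put
\[
 V_{t+1}(x):=I(x)\lor\exists y\,\bigl(E(y,x)\land\lnot V_t(y)\bigr).
\]
By induction, $V_t$ gives the correct value at every node of depth less than
$t$. It has two registers and size $O(tsm)$. The required sentence says that the
name of the output node satisfies $V_s$.
\end{proof}

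\begin{lem}[expressing polynomial space]\label{lem:pspace}
Let $\Pi(z,N)$ be a property in $\PSPACE$ of a string $z$ and a binary number
$N$. For all $z$ and $n\ge2$, the set $\{N<2^n\mid\Pi(z,N)\}$ is defined by an
$\FO$ sentence of size $(|z|+n)^{O(1)}$.
\end{lem}

\begin{proof}
For each $1\le m<n$, the function $X\mapsto\Pi(z,2^m+X)$ is computed by a
quantified Boolean formula of polynomial size with free variables
$X_0,\dots,X_{m-1}$ \cite{SM73}. This is a register sentence with one-bit
registers. Apply Theorem~\ref{thm:structure}(ii) with $r=m$, and then
Lemma~\ref{lem:glue}.
\end{proof}

If the space is linear in the length of the binary expansion, a fixed number of
variables and linear size are enough.

\begin{lem}[expressing linear space]\label{lem:linspace}
Let $\Pi$ be as in Fact~\ref{fact:tc}. There is a finite $K$ with the following
property. For every $B\ge2$ and every tuple $\bar c$ of numbers at most $B$,
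some $\FO^K$ sentence of size $O(\log B)$ agrees with $\Pi(N,\bar c)$ on all
$\A_N$ with $\max(1,\bar c)\le N\le B$.
\end{lem}

\begin{proof}
Take $e$ and $\theta$ from Fact~\ref{fact:tc}. Let $\rho_0(\bar x,\bar y)$ be
$\bar x=\bar y\lor\theta(\bar x,\bar y,\bar z)$, and let
$\rho_{t+1}(\bar x,\bar y)$ be
\[
 \exists\bar w\,\forall\bar u\,\forall\bar v\,
 \Bigl(\bigl((\bar u,\bar v)=(\bar x,\bar w)\lor
 (\bar u,\bar v)=(\bar w,\bar y)\bigr)\to\rho_t(\bar u,\bar v)\Bigr),
\]
where the names $\bar z$ are kept fixed. Then $\rho_t$ expresses reachability in
at most $2^t$ steps. Its size is $O(t+1)$, and its number of variables is
bounded independently of $t$. Take $t=\lceil e\log(B+1)\rceil$. Bind $\bar x$
and $\bar y$ to the least and greatest tuples, and bind $\bar z$ to $\bar c$
using Lemma~\ref{lem:dist}.
\end{proof}

\section{Succinctness Gap between $\FO$ and $\FO^k$}\label{sec:full}

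Lemma~\ref{lem:circuit} turns small circuits for $\PSPACE$ into short $\FO^4$
sentences. For the converse, a nondeterministic circuit can guess a short
$\FO^k$ sentence and evaluate it on a short word. The difficulty is that it
cannot check whether the guess is equivalent to a given $\FO$ sentence.

We avoid this check by a counting argument. There are few short sentences, so
in a long sequence of values described by one of them, most values are predicted
by nearly all short sentences that fit the earlier values. A design \cite{NW94}
lets us store the earlier values in small tables. As in \cite{FF93,SU06}, a
stored average then prevents the prover from cheating on many queries at once.

\begin{lem}[circuits from short sentences]\label{lem:reconstruct}
Let $k\ge4$ and $L\in\PSPACE$. There is a constant $c$ such that, for all
$v\ge2$, the set $L\cap\bits^v$ has a nondeterministic circuit of size at most
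$(g_{\infty,k}(v^c)+v)^c$.
\end{lem}

\begin{proof}
Let $\F$ be the field with $2^v$ elements, represented by $v$-bit strings using
the lexicographically first irreducible polynomial. Let $P:\F^v\to\F$ be the
multilinear polynomial that agrees with the characteristic function of $L$ on
$\bits^v$. By the interpolation formula, $P$ is computable in space $v^{O(1)}$.
We identify $\F^v$ with $\bits^{v^2}$.

\smallskip\noindent\emph{The sentences.}
Let $p$ be the least prime with $p\ge v^2$. For $0\le j<2^v$, let $\pi_j$ be the
polynomial over $\F_p$ whose coefficients are the binary digits of $j$, and put
\[
 I_j=\{(a,\pi_j(a))\mid0\le a<v^2\}\subseteq\F_p^2 .
\]
If $M\le2^v$ is a power of two and $i<j<M$, then $\pi_i-\pi_j$ is nonzero and
has degree less than $\log M$. Hence
\begin{equation}\label{eq:design}
 |I_i\cap I_j|<\log M .
\end{equation}
A \emph{seed} is a map $z:\F_p^2\to\bits$. Let $z_j\in\F^v$ be its restriction
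to $I_j$, read in order of $a$.

Every sentence $\psi$ determines a sequence $\psi(0),\psi(1),\dots$ in $\F$: for
$0\le b<v$, bit $b$ of $\psi(j)$ is the truth value of $\psi$ in $\A_{jv+b}$. By
Lemma~\ref{lem:pspace} there is a constant $c_0$ such that every seed $z$ has an
$\FO$ sentence $\varphi_z$ of size at most $v^{c_0}$ with
\[
 \varphi_z(j)=P(z_j)\qquad\text{for all }j<2^v .
\]
Each $\varphi_z$ is equivalent to an $\FO^k$ sentence with a code of length
\[
 s:=b_k\,g_{\infty,k}(v^{c_0})+v .
\]
It suffices to build a nondeterministic circuit of size $s^{O(1)}$. Let
$T=10^6s^2$, and let $M$ be the least power of two with $M\ge100s$. If
$T\ge2^v$, the truth table gives such a circuit. So assume $M<T<2^v$.

\smallskip\noindent\emph{A predictable position.}
For $0\le j\le M$, let $n_j(z)$ be the number of codes $\psi$ of length $s$ with
$\psi(i)=P(z_i)$ for all $i<j$. Then
\[
 2^s=n_0(z)\ge n_1(z)\ge\dots\ge n_M(z)\ge1 .
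\]
So there is a $j<M$ for which the expectation of
$\log n_j(z)-\log n_{j+1}(z)$, over a uniform seed, is at most $s/M\le0.01$. Fix
this $j$, and fix the bits of $z$ outside $I_j$ so that the conditional
expectation is still at most $0.01$. The seed is now determined by
$y=z_j\in\F^v$.

Let $\C(y)$ be the set of codes counted by $n_j(z)$, and for $w\in\F$ let
$\C(y,w)=\{\psi\in\C(y)\mid\psi(j)=w\}$. For uniform $y$ put
\[
 \alpha=\Ex\log|\C(y)|,\qquad\beta=\Ex\log|\C(y,P(y))| .
\]
Both logarithms lie in $[0,s]$, and $\alpha-\beta\le0.01$.

By \eqref{eq:design}, each $P(z_i)$ with $i<j$ depends on fewer than $\log M$
bits of $y$. All these values can thus be read from tables with at most $M^2$
entries in total. The values $\psi(0),\dots,\psi(j)$ require evaluating $\psi$
only on words of length at most $Mv$. Therefore a circuit of size $s^{O(1)}$
decides, given $y$, $w$ and $\psi$, whether $\psi\in\C(y,w)$.

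\smallskip\noindent\emph{The protocol.}
Fix distinct nonzero $\lambda_1,\dots,\lambda_T\in\F$. The verifier holds the
tables and the integer $\tau=\max(0,\lfloor T(\beta-0.01)\rfloor)$. On input
$x\in\bits^v\subseteq\F^v$ the protocol is as follows.
\begin{enumerate}[(1)]
\item The verifier sends independent uniform $a,b\in\F^v$. Put
$y_t=x+\lambda_ta+\lambda_t^2b$.
\item The prover sends a polynomial $h$ over $\F$ of degree at most $2v$ with
$h(0)=1$.
\item They run the protocol of Fact~\ref{fact:am}(1) on $\tau$ and the Cartesian
product $W(h)=\prod_{t=1}^T\C(y_t,h(\lambda_t))$.
\end{enumerate}

The points $y_t$ are uniform and pairwise independent, because
$\lambda\mu^2-\lambda^2\mu\ne0$ for distinct nonzero $\lambda,\mu$. An average
of $T$ pairwise independent variables with values in $[0,s]$ has variance at
most $s^2/T=10^{-6}$. By Chebyshev's inequality, with probability at least
$0.98$ we have both
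\begin{equation}\label{eq:typical}
 \sum_t\log|\C(y_t)|\le T(\alpha+0.01),\qquad
 \sum_t\log|\C(y_t,P(y_t))|\ge T(\beta-0.01).
\end{equation}

Suppose \eqref{eq:typical} holds, and let
$h^*(\lambda)=P(x+\lambda a+\lambda^2b)$. This polynomial has degree at most
$2v$, and $|W(h^*)|\ge2^\tau$. We claim that it is the only polynomial $h$ of
degree at most $2v$ with $|W(h)|>2^{\tau-1}$. Any such $h$ satisfies
\begin{equation}\label{eq:loss}
 \sum_t\log\frac{|\C(y_t)|}{|\C(y_t,h(\lambda_t))|}
 \le T(\alpha+0.01)-\tau+1\le0.03\,T+2,
\end{equation}
and all terms of this sum are nonnegative. If $h(\lambda_t)\ne h^*(\lambda_t)$,
then $\C(y_t,h(\lambda_t))$ and $\C(y_t,h^*(\lambda_t))$ are disjoint subsets of
$\C(y_t)$. In that case term $t$ is at least $1$ for one of $h$ and $h^*$.
Adding \eqref{eq:loss} for the two polynomials shows that they differ at no more
than $0.06\,T+4$ of the points $\lambda_t$. They therefore agree at more than
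$2v$ points, so $h=h^*$. This proves the claim.

Since $h^*(0)=P(x)$, the prover may send $h^*$ exactly when $x\in L$. So the
best acceptance probability is at least $0.98\cdot0.9$ if $x\in L$, and at most
$0.02+0.1$ otherwise. The verifier has size $s^{O(1)}$, and
Fact~\ref{fact:am}(2) gives the circuit.
\end{proof}

Let $D(n)$ be the least size that suffices for a circuit deciding the truth of
quantified Boolean formulas at any one input length up to $n$. Define
$D_{\mathrm{nd}}(n)$ in the same way for nondeterministic circuits.

\begin{thm}[gap between $\FO$ and $\FO^k$]\label{thm:sandwich}
For every $k\ge4$ there is a constant $c$ such that for all $n\ge2$,
\[
 D_{\mathrm{nd}}(n)\le\bigl(g_{\infty,k}(n^c)+n\bigr)^c
 \qquad\text{and}\qquad
 g_{\infty,k}(n)\le\bigl(D(n^c)+n\bigr)^c .
\]
\end{thm}

\begin{proof}
The first inequality follows from Lemma~\ref{lem:reconstruct}, since
$g_{\infty,k}$ is nondecreasing.

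For the second, consider the problem of deciding $\A_N\models\varphi$, given
$\varphi\in\FO$ and $N$ in binary. Recursive evaluation puts it in $\PSPACE$, so
it reduces in polynomial time to quantified Boolean formulas. Thus, if $\varphi$
has size at most $n$ and $m<n$, then $\varphi^{[m]}$ has a circuit of size
$(D(n^{O(1)})+n)^{O(1)}$. Lemma~\ref{lem:circuit} gives an $\FO^4$ sentence for
each of these slices. By Fact~\ref{fact:ef} and Lemma~\ref{lem:glue}, these
sentences combine into one that is equivalent to $\varphi$.
\end{proof}

\begin{cor}\label{cor:poly}\leavevmode
\begin{enumerate}[(i)]
\item If $g_{\infty,k}$ is bounded by a polynomial for some $k\ge4$, then
$\PSPACE\subseteq\NPpoly$ and the polynomial hierarchy collapses.
\item If $\PSPACE\subseteq\Ppoly$, then $g_{\infty,4}$ is bounded by a
polynomial.
\end{enumerate}
\end{cor}

\begin{proof}
Both parts follow from Theorem~\ref{thm:sandwich}. The collapse is Yap's theorem
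\cite{Y83}: $\mathsf{coNP}\subseteq\NPpoly$ implies $\Sigma_3^p=\Pi_3^p$.
\end{proof}

\section{Succinctness Hierarchy for $\FO^k$}\label{sec:hierarchy}

We turn to the finite levels. We first show that, under (H), some fixed number
of additional variables gives an exponential saving. We then show that this
forces a large saving from the very next variable.

For the first step we need sentences of linear size. They will describe the
axis-parallel lines of a low-degree polynomial. The reconstruction of the
polynomial from these lines is that of Miltersen and Vinodchandran \cite{MV05}.

\begin{thm}[exponential gap]\label{thm:exp}
Let $k\ge4$.
\begin{enumerate}[(i)]
\item If \textup{(H)} holds, then $g_{K,k}$ is exponential for some finite $K$.
In particular, $g_{\infty,k}$ is exponential.
\item If $g_{K,k}$ is exponential for some finite $K$, then some language in
$\ETIME$ does not have circuits of size $2^{o(n)}$.
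\end{enumerate}
\end{thm}

\begin{proof}
For (i), take a language $L$ in linear space and an $\varepsilon>0$ such that
$L\cap\bits^v$ needs nondeterministic circuits of size $2^{\varepsilon v}$ for
infinitely many $v$.

For a prime $p$, say that a sentence $\psi$ \emph{describes} a function
$h:\F_p\to\F_p$ if
\[
 \A_{p^2+tp+y}\models\psi\iff h(t)=y\qquad\text{for all }0\le t,y<p .
\]
Given a code of length $s$ of an $\FO^k$ sentence, a circuit can test whether
the sentence describes a polynomial of degree below a given bound, and can list
the values of that polynomial. Such a circuit has size at most $(s+p)^c$, where
$c$ depends only on $k$. Put $d=\lceil2c/\varepsilon\rceil$.

Let $v$ be large, let $R=2^{\lceil v/d\rceil}$, and choose a prime $p$ with
$2R<p\le4R$. Define $f:\{0,\dots,R-1\}^d\to\bits$ by concatenating the
$\lceil v/d\rceil$-bit expansions of the arguments and testing whether the first
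$v$ bits form a word of $L$. Let $P:\F_p^d\to\F_p$ be the polynomial that
extends $f$ and has degree less than $R$ in each variable. By Lagrange
interpolation, $P$ is computable in space $O(v)=O(\log p)$. A \emph{line} is a
function of the form
\[
 t\mapsto P(a_1,\dots,a_{i-1},t,a_{i+1},\dots,a_d).
\]

Let $\Pi(N,v,p,i,a_1,\dots,a_d)$ say that the parameters satisfy the conditions
above, that $N=p^2+tp+y$ with $0\le t,y<p$, and that this line has value $y$ at
$t$. This property is decidable in space $O(\log N)$. Apply
Lemma~\ref{lem:linspace} with $B=2p^2$. It gives a number $K$, independent of
$v$, such that every line is described by an $\FO^K$ sentence of size $O(v)$. We
may take $K>k$.

Suppose that $g_{K,k}(n)\le2^{o(n)}$. Then every line is described by an $\FO^k$
sentence with a code of length $s$, for some $s\le2^{o(v)}$. Let $Z$ be the set
of all polynomials of degree less than $R$ that are described by codes of length
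$s$. Then $Z$ contains all lines, and $|Z|\le2^s$. Two distinct members of $Z$
agree on less than half of $\F_p$, so they agree on $2s$ independent random
points with probability less than $2^{-2s}$. By a union bound, there is a set
$S\subseteq\F_p$ with $|S|\le2s$ such that every member of $Z$ is determined
within $Z$ by its values on $S$.

We now construct a nondeterministic circuit that computes $P(a_1,\dots,a_d)$.
After stage $i$ it holds the values
\[
 P(a_1,\dots,a_i,\bar b)\qquad\text{for all }\bar b\in S^{d-i}.
\]
The values for stage $0$ are hard-wired. In stage $i\ge1$, for each
$\bar b\in S^{d-i}$, the circuit already knows the line
$t\mapsto P(a_1,\dots,a_{i-1},t,\bar b)$ on $S$. It guesses a code of length $s$
and rejects unless the code describes a polynomial of degree less than $R$ with
these values on $S$. Some guess passes this test. By the choice of $S$, every
guess that passes describes the true line. The circuit reads off the value at
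$a_i$.

On input $x\in\bits^v$, the circuit pads $x$ to obtain $(a_1,\dots,a_d)$. It
accepts if all tests pass and the value after stage $d$ is $1$. Thus it
recognizes $L\cap\bits^v$. It processes at most $d(2s)^d$ lines, so its size is
at most
\[
 2^{o(v)}p^c\le2^{(c/d+o(1))v}\le2^{(\varepsilon/2+o(1))v}.
\]
This holds for all large $v$, contradicting the choice of $L$.

For (ii), consider the problem of deciding $\A_N\models\varphi$, given a code of
$\varphi\in\FO^K$ and $N$ in binary. It belongs to $\ETIME$. If $\varphi$ has
size at most $n$ and $N<2^n$, the instance has length $O(n)$. So if the problem
has circuits of size $2^{o(n)}$, then so do all $\varphi^{[m]}$ with $m<n$.
Fact~\ref{fact:ef} and Lemmas~\ref{lem:circuit} and~\ref{lem:glue} then give
$g_{K,k}(n)\le g_{K,4}(n)\le2^{o(n)}$.
\end{proof}

By Fact~\ref{fact:gs}(2), no gap can exceed $2^{O(n)}$.

We next show that a collapse propagates upward. For expressive power on ordered
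structures there is an argument of this kind due to Immerman, reported in
\cite{R08}. Here we have only a translation of sentences over the bare order,
which we cannot apply to subformulas. We use padding instead, in the spirit of
the translational method for space classes \cite{Ib72}. The key point is that
one extra register pays for lengthening all the others by a constant factor.

\begin{lem}[merging registers]\label{lem:merge}
Every $(K,r)$-register sentence of size $n$ computes the same function as some
$(2,Kr)$-register sentence of size $O(nKr)$.
\end{lem}

\begin{proof}
Write $\forall$ as $\lnot\exists\lnot$. We translate from the root downward,
storing the $K$ old registers as $K$ fields of one of the two new registers.
Atoms read the appropriate field. Suppose the fields are currently in $x$, and
old register $i$ is quantified. We write $\exists y$, require $y$ to agree with
$x$ outside field $i$, and translate the body with the fields in $y$. This costs
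$O(Kr)$ per quantifier. The resulting formula does not depend on the initial
value of the register holding the fields, so we bind that register
existentially.
\end{proof}

\begin{lem}[trading length for a register]\label{lem:trade}
Let $r\ge k$. Every $(k,r+\lfloor r/k\rfloor)$-register sentence of size $n$
computes the same function as some $(k+1,r)$-register sentence of size $O(nr)$.
\end{lem}

\begin{proof}
For each old register $i$, one new register holds its first $r$ bits. The
remaining new register is the \emph{overflow register}. It has $k$ fields of
length $\lfloor r/k\rfloor$, and field $i$ holds the rest of old register $i$.
The assignment of these roles changes as we translate from the root downward.

Atoms read the appropriate bit. Consider a subformula $\exists x_i\,\chi$, where
currently $y$ holds the first part of $x_i$ and $z$ is the overflow register. We
translate it as
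\[
 \exists y\,\bigl(\text{$y$ agrees with $z$ outside field $i$}
   \ \land\ \exists z\,\chi'\bigr).
\]
Here $\chi'$ is the translation of $\chi$ in which $y$ is the overflow register
and $z$ holds the first part of $x_i$. The two quantifiers together choose an
arbitrary new value for $x_i$ and preserve all other old registers. The cost is
$O(r)$ per quantifier. Universal quantifiers and initial values are treated as
in Lemma~\ref{lem:merge}.
\end{proof}

\begin{thm}[upward collapse]\label{thm:upward}
Let $4\le k<K<\infty$, and put $G(n)=n+g_{k+1,k}(n)$. There is a polynomial $q$
such that $g_{K,k}$ is bounded by a fixed iterate of $q\circ G\circ q$. In
particular, if $g_{k+1,k}$ is bounded by a polynomial, or by a quasi-polynomial
$2^{(\log n)^{O(1)}}$, then so is $g_{K,k}$.
\end{thm}

\begin{proof}
Choose $J$ with $(1+\frac1{2k})^J\ge2K$. Let $q$ be an increasing polynomial,
large enough in terms of $k$ and $K$ to cover the overheads below, and put
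$F=q\circ G\circ q$.

Let $\varphi\in\FO^K$ have size at most $n$. Each slice $m<4k$ can be handled by
a sentence of constant size. Fix $m$ with $4k\le m<n$, let $f=\varphi^{[m]}$,
and define
\[
 r_0=m,\qquad r_{i+1}=r_i+\lfloor r_i/k\rfloor-1 .
\]
Inductively $r_i\ge4k$, and hence $(1+\frac1{2k})r_i\le r_{i+1}\le2r_i$. So
$K(m+1)\le r_J\le2^Jn$. By Theorem~\ref{thm:structure}(i) and
Lemma~\ref{lem:merge}, the function $f$ has a $(k,r_J+1)$-register sentence of
size at most $q(n)$. We may assume $q(n)\ge r_J$.

Suppose now that $f$ has a $(k,r_{i+1}+1)$-register sentence of size at most
$t$, where $t\ge r_J$. We shorten its registers in four steps.
\begin{enumerate}[(1)]
\item Lemma~\ref{lem:trade} gives a $(k+1,r_i)$-register sentence for $f$.
\item Theorem~\ref{thm:structure}(ii) gives an $\FO^{k+1}$ sentence of size at
most $q(t)$ that holds in $\A_{2^{r_i}+X}$ iff $f(X)=1$, for all $X\in\bits^m$.
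\item By the definition of $G$, there is an equivalent $\FO^k$ sentence of size
at most $G(q(t))$.
\item Apply Theorem~\ref{thm:structure}(i) to slice $r_i$ of this sentence, and
set the highest $r_i-m$ inputs to zero. The result is a $(k,r_i+1)$-register
sentence for $f$ of size at most $F(t)$.
\end{enumerate}
Carry this out for $i=J-1,\dots,0$, stopping after step (3) in the last round.
Since $r_0=m$, we obtain an $\FO^k$ sentence of size at most $F^J(q(n))$ that
agrees with $\varphi$ on slice $m$. Here $F^J$ is the $J$-fold iterate.
Fact~\ref{fact:ef} and Lemma~\ref{lem:glue} now give
$g_{K,k}(n)\le F^{J+2}(n)$.

The last assertion holds because polynomial bounds and quasi-polynomial bounds
are each closed under composition.
\end{proof}

\begin{thm}[succinctness hierarchy for $\FO^k$]\label{thm:hierarchy}
If \textup{(H)} holds, then for every $k\ge4$ the gap $g_{k+1,k}$ is not bounded
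by any quasi-polynomial. Conversely, if $g_{k+1,k}$ is superpolynomial for some
$k\ge4$, then $\PSPACE\not\subseteq\Ppoly$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:upward}, a quasi-polynomial bound on $g_{k+1,k}$ gives one
on $g_{K,k}$ for every finite $K$. This contradicts Theorem~\ref{thm:exp}(i).
The converse follows from $g_{k+1,k}\le g_{\infty,4}$ and
Corollary~\ref{cor:poly}(ii).
\end{proof}

Under (H), Theorem~\ref{thm:exp} answers the question of \cite{GS05}, and
Theorem~\ref{thm:hierarchy} shows that the trade-off singled out in \cite{WI09}
is superpolynomial at every level.

\section{Satisfiability for $\FO^k$ on Unary Words}\label{sec:sat}

The change between three and four variables also appears in the complexity of
satisfiability, and here no assumption is needed.

\begin{thm}
Satisfiability on unary words is decidable in polynomial time for $\FO^3$. It is
$\PSPACE$-complete for $\FO^k$, for every $k\ge4$.
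\end{thm}

\begin{proof}
By Fact~\ref{fact:gs}(3), an $\FO^3$ sentence of size $n$ has the same truth
value on all $\A_N$ with $N>4n^2$. It is enough to evaluate it for
$N\le4n^2+1$, which takes polynomial time.

For any $k$, Fact~\ref{fact:ef} shows that it is enough to try all $N\le2^n$,
which takes polynomial space. For hardness, regard a closed quantified Boolean
formula with $w\ge1$ variables as a $(w,1)$-register sentence with one unused
input. Lemma~\ref{lem:merge} and Theorem~\ref{thm:structure}(ii) turn it, in
polynomial time, into an $\FO^4$ sentence with the same truth value in
$\A_{2^w}$. Conjoin this with the sentence $N=2^w$ obtained from
Lemma~\ref{lem:dist}. The result is satisfiable iff the given formula is true.
\end{proof}

\section{Conclusion}

From four variables on, first-order logic on unary words can compute with the
binary expansions of its positions. As a result, the trade-off between size and
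number of variables is governed by circuit complexity. Nondeterministic circuit
lower bounds give succinctness gaps, and succinctness gaps give deterministic
circuit lower bounds. In particular, a formula size game argument that
separates $\FO^5$ from $\FO^4$ superpolynomially on unary words would prove
$\PSPACE\not\subseteq\Ppoly$.

Two questions remain. Our sufficient and necessary conditions do not coincide,
and we do not know whether $\PSPACE\not\subseteq\Ppoly$ already makes
$g_{\infty,4}$ superpolynomial. Also, under (H) we obtain an exponential saving
from a fixed number of additional variables, but from a single one only a saving
that exceeds every quasi-polynomial. We do not know whether (H) makes every
$g_{k+1,k}$ exponential.

\begin{thebibliography}{99}\small

\bibitem{AI03} M.~Adler and N.~Immerman. An $n!$ lower bound on formula size.
\emph{ACM Trans. Comput. Log.} 4(3), 2003.

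\bibitem{ABKMR06} E.~Allender, H.~Buhrman, M.~Kouck\'y, D.~van Melkebeek, and
D.~Ronneburger. Power from random strings. \emph{SIAM J. Comput.} 35(6), 2006.

\bibitem{BM88} L.~Babai and S.~Moran. Arthur--Merlin games: a randomized proof
system, and a hierarchy of complexity classes. \emph{J. Comput. Syst. Sci.}
36(2), 1988.

\bibitem{BC26} C.~Berkholz and H.~Chen. Compiling existential-positive queries
to bounded-variable fragments. arXiv:2611.26869, 2026.

\bibitem{EF99} H.-D.~Ebbinghaus and J.~Flum. \emph{Finite Model Theory}, second
edition. Springer, 1999.

\bibitem{FF93} J.~Feigenbaum and L.~Fortnow. Random-self-reducibility of
complete sets. \emph{SIAM J. Comput.} 22(5), 1993.

\bibitem{GoS86} S.~Goldwasser and M.~Sipser. Private coins versus public coins
in interactive proof systems. In \emph{STOC}, 1986.

\bibitem{GS05} M.~Grohe and N.~Schweikardt. The succinctness of first-order
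logic on linear orders. \emph{Log. Methods Comput. Sci.} 1(1:6), 2005.

\bibitem{Ib72} O.~H.~Ibarra. A note concerning nondeterministic tape
complexities. \emph{J. ACM} 19(4), 1972.

\bibitem{I87} N.~Immerman. Languages that capture complexity classes.
\emph{SIAM J. Comput.} 16(4), 1987.

\bibitem{I99} N.~Immerman. \emph{Descriptive Complexity}. Springer, 1999.

\bibitem{MV05} P.~B.~Miltersen and N.~V.~Vinodchandran. Derandomizing
Arthur--Merlin games using hitting sets. \emph{Comput. Complexity} 14(3), 2005.

\bibitem{NW94} N.~Nisan and A.~Wigderson. Hardness vs randomness.
\emph{J. Comput. Syst. Sci.} 49(2), 1994.

\bibitem{R08} B.~Rossman. On the constant-depth complexity of $k$-clique. In
\emph{STOC}, 2008.

\bibitem{SU06} R.~Shaltiel and C.~Umans. Pseudorandomness for approximate
counting and sampling. \emph{Comput. Complexity} 15(4), 2006.

\bibitem{SM73} L.~J.~Stockmeyer and A.~R.~Meyer. Word problems requiring
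exponential time. In \emph{STOC}, 1973.

\bibitem{WI09} P.~Weis and N.~Immerman. Structure theorem and strict alternation
hierarchy for $\FO^2$ on words. \emph{Log. Methods Comput. Sci.} 5(3), 2009.

\bibitem{Y83} C.~K.~Yap. Some consequences of non-uniform conditions on uniform
classes. \emph{Theoret. Comput. Sci.} 26(3), 1983.

\end{thebibliography}
\end{document}
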